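\documentclass[oneside,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{prob}[thm]{Problem}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Dist}{\operatorname{Dist}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\ep}{\epsilon}
\numberwithin{equation}{subsection}

\begin{document}
\title[Generic cohomology of Specht modules]{\bf Generic cohomology of Specht modules in all degrees}
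\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hemmer showed that in odd characteristic $p$ the Specht modules $S^{p\lambda}$ and $S^{p^2\lambda}$ have the same first cohomology, and conjectured a similar stability in every degree. We prove the conjecture for all primes and find the exact stable range. For every partition $\lambda$, the modules $S^{p^a\lambda}$ and $S^{p^{a+1}\lambda}$ have the same cohomology in all degrees less than $(a-1)(2p-3)+p-1$. For every $p$ and $a$ this fails in the next degree. When $\lambda$ has at most $p$ parts we also express the stable groups through the cohomology of a Borel subgroup with coefficients in a character.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{}
The cohomology of a finite-dimensional module for a reductive group stabilizes under repeated Frobenius twisting \cite{CPSvdK}. Symmetric groups have no Frobenius morphism. Nevertheless Hemmer \cite[Thm. 6.5.7]{Hem} found that for Specht modules $S^\lambda$ over a field $k$ of odd characteristic $p$, the isomorphism
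\begin{equation}\label{eq:main}
\HH^i(\Sigma_{p^ad},S^{p^a\lambda})\cong \HH^i(\Sigma_{p^{a+1}d},S^{p^{a+1}\lambda})
\end{equation}
holds for all $\lambda\vdash d$ when $i=1$ and $a\geq1$. He conjectured that for each $i$ there is a constant $c(i)$, independent of $\lambda$, such that \eqref{eq:main} holds for $a\geq c(i)$. See \cite[Conj. 8.1.2]{Hem} and \cite[Problem 5.7]{Hem2}.

We prove this conjecture in every positive characteristic, including two. Throughout the paper put
$$\delta=2p-3,\qquad f(a)=(a-1)\delta+p-1\quad(a\geq1).$$
Theorem \ref{thm:main} states that \eqref{eq:main} holds for all $\lambda$ whenever $i<f(a)$. Theorem \ref{thm:sharp} states that it fails for $i=f(a)$ and $\lambda=(p^2-1,1^p)$, for every $p$ and $a$. So the conjecture holds with
$$c(i)=\left\lceil\frac{i+p-1}{2p-3}\right\rceil,$$
and this is the smallest positive nondecreasing function that works.

\subsection{}
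The groups $\HH^0(\Sigma_d,S^\lambda)$ were determined by James \cite[24.4]{James}. For odd $p$ the groups $\HH^1(\Sigma_d,S^\lambda)$ were determined by Donkin and Geranios \cite{DG}. They confirm Hemmer's theorem and point out a problem in its original proof. Our argument uses neither computation.

Two related results hold in all degrees. Cohen, Hemmer and Nakano \cite{CHN} proved the analogue of the conjecture for Young modules. Nagpal and Snowden \cite{NS} proved periodicity of Specht module cohomology when only the first row grows, which extends the second stability theorem of \cite{Hem}. We know of no earlier proof of the conjecture in any degree $i\geq2$.

\subsection{}
Like Hemmer, we work with the Borel subgroup $B$ and its Frobenius kernels. The comparison theorem \cite{KN} used in \cite{Hem} applies only for $i\leq 2p-4$. We replace it by the chain complex computing $\HH_*(\Sigma_m,V^{\otimes m})$, which underlies the spectral sequences of \cite{DEN,CHN}. The cofreeness of its homology goes back to Dold \cite{Dold}, and our use of it is close to that in \cite{NS}.

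Section \ref{sec:sym} breaks this complex into simple pieces, which we call cells. Section \ref{sec:frob} describes the effect of a Frobenius kernel on a cell. Finitely many cells reproduce themselves. Section \ref{sec:count} shows that every other contribution gains $2p-3$ in degree with each twist. That estimate refines the weight count behind the vanishing range $r(2p-3)$ for $\HH^*(GL_n(\mathbb F_{p^r}),k)$, due to Friedlander and Parshall \cite{FP}. Section \ref{sec:generic} assembles the pieces using the Cartier operator, and Section \ref{sec:sharp} proves sharpness.

\section{Notation and preliminaries}
\subsection{}
Specht modules are defined over the prime field, so we take $k=\mathbb F_p$ and work with group schemes as in \cite{Jan}. Let $B=TU$ be the lower triangular Borel subgroup of $G=GL_n$, with Frobenius kernels $B_r$. The natural module $V$ has a basis $x_1,\dots,x_n$ of weights $\ep_1,\dots,\ep_n$. Put $V_t=V/\langle x_{t+1},\dots,x_n\rangle$, $\ep_J=\sum_{j\in J}\ep_j$ and $\ep_{[t]}=\ep_1+\dots+\ep_t$. A weight $\eta$ also denotes the one-dimensional $B$-module, and its \emph{degree} is $|\eta|=\sum\eta_j$.

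By a \emph{root} we always mean a root $\ep_j-\ep_i$ of $U$, so that $i<j$. Its \emph{tail} is $i$ and its \emph{head} is $j$. A nonzero sum of roots has nonpositive partial sums, and its last nonzero entry is positive.

Filtering the Hochschild complex of $U$ by powers of the augmentation ideal gives a multiplicative spectral sequence converging to $\HH^*(U,k)$ \cite[I.4.27, I.9.14]{Jan}. Its first page has a basis of monomials in classes
\begin{equation}\label{eq:gens}
y_{ij}^{(e)}\ (e\geq0)\ \text{ of degree }1,\qquad z_{ij}^{(e)}\ (e\geq1)\ \text{ of degree }2,
\end{equation}
of weight $-p^e(\ep_j-\ep_i)$, with each $y$ occurring at most once. For $p=2$ one has $z^{(e+1)}_{ij}=(y^{(e)}_{ij})^2$. In particular $\HH^*(B,k)=k$, finite-dimensional $B$-modules have finite-dimensional total cohomology, and the following holds.

\begin{lem}\label{lem:wt}
If $\Ext^i_B(\eta,\zeta)\neq0$, then $\zeta-\eta$ is a sum of at most $i$ positive multiples of roots.
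\end{lem}

\subsection{}
Let $R=\Sym(V)$, with augmentation ideal $R_+$, and let $K=(x_2,\dots,x_n)\subset R$. Put $R_r=k[x_1^{p^r},\dots,x_n^{p^r}]$ and $R_\infty=k$. Let $\cC_r$ be the category of $B$-equivariant $R_r$-modules. We write $\Ext_r$ for its $\Ext$ groups, also between complexes, so that $\Ext_\infty=\Ext_B$. Restriction and the Frobenius twist $M\mapsto M^{(1)}$ are both exact functors $\cC_r\to\cC_{r+1}$. We omit restriction from the notation.

For finitely generated modules there is a spectral sequence
\begin{equation}\label{eq:ss}
\HH^i(B,\Ext^j_{R_r}(M,M'))\Rightarrow\Ext_r^{i+j}(M,M').
\end{equation}
Only the degree zero part of $\Ext_{R_r}^j$ contributes, so the abutment has finite total dimension.

Let $N$ be a normal infinitesimal subgroup of a quotient $H$ of $B$, and suppose $N$ acts trivially on $R_r$ and on a bounded complex $Z$. Inflation is right adjoint to the coinvariants $M\mapsto M_N$, so
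\begin{equation}\label{eq:LHS}
\Ext^*_{H,R_r}(M,Z)\cong\Ext^*_{H/N,R_r}(\mathbb LM_N,Z).
\end{equation}
This is the Lyndon--Hochschild--Serre spectral sequence in derived form.

We write $M[c]$ for $M$ shifted up by $c$ in homological degree. A complex is \emph{built from} certain others if it is a finite iterated extension of them in the derived category. A map of graded vector spaces is \emph{$N$-connected} if it is bijective in degrees less than $N$ and injective in degree $N$.

\section{Specht module cohomology and symmetric powers}\label{sec:sym}
\subsection{}
Consider the contractible simplicial set whose $c$-simplices are the $(c+1)$-tuples of linear orders on $\{1,\dots,m\}$. Its normalized chain complex $E_m$ is a free resolution of $k$ over $k\Sigma_m$. Define
$$\cA=\bigoplus_{m\geq0}V^{\otimes m}\otimes_{\Sigma_m}E_m.$$

\begin{prop}\label{prop:A}
If $\mu\vdash m$ has $n$ parts, then $\HH^i(\Sigma_m,S^\mu)\cong\Ext^i_B(\cA,\mu)$ for all $i$.
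\end{prop}
\begin{proof}
The module $V^{\otimes m}$ has a Weyl filtration, so $\Ext^i_B(V^{\otimes m},\mu)=\Ext_G^i(V^{\otimes m},\ind_B^G\mu)$ vanishes for $i>0$ \cite[II.4.7, II.4.13]{Jan}. The space $\Hom_B(V^{\otimes m},\mu)$ consists of the functionals on the $\mu$ weight space that vanish on the images of all positive divided powers of simple root vectors. This is $S^\mu$, by the kernel intersection theorem \cite[17.18]{James}. Hence $\Ext_B^*(\cA,\mu)$ is the cohomology of $\Hom_{\Sigma_m}(E_m,S^\mu)$.
\end{proof}

We use the following classical description \cite{Nak}, \cite[I.4]{CLM}, see also \cite{CHN}. The algebra $\bigoplus_m\HH_*(\Sigma_m,k)$ is free graded-commutative (polynomial if $p=2$). One generator lies in $\HH_0(\Sigma_1,k)$. The others lie in groups $\HH_c(\Sigma_{p^l},k)$ with $l\geq1$ and $c\geq p^{l-1}\delta$. Indeed the first Dyer--Lashof operation in such a generator produces a class of degree at least $2p-3$, and each further one multiplies the degree by at least $p$.

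Give $R$ the Hopf algebra structure in which $V$ is primitive. Then $\cA$ is a complex of $G$-equivariant $R$-comodules. The coaction is a sum over subsets $I\subseteq\{1,\dots,m\}$. It multiplies together the tensor factors in $I$, and restricts the linear orders to the complement of $I$.

\begin{lem}\label{lem:F}
There is an isomorphism of equivariant comodules $\HH_c(\cA)\cong R\otimes F_c$, where every weight of $F_c$ has the form $p\nu$ with $\nu\in\mathbb N^n$ and $|\nu|\delta\leq c$.
\end{lem}
\begin{proof}
Adjoining a new largest element to every order defines a chain map $V\otimes\cA\to\cA$. The $\mu$ weight space of $\HH_*(\cA)$ is $\bigotimes_j\HH_*(\Sigma_{\mu_j},k)$, and $x_j$ acts by stabilization in the $j$th factor. So $\HH_*(\cA)$ is an $R$-module.

The new element either lies in $I$ or does not. Hence the coaction $\rho$ satisfies $\rho(x\xi)=(x\otimes1+1\otimes x)\rho(\xi)$ for $x\in V$. The fundamental theorem of Hopf modules gives $\HH_c(\cA)\cong R\otimes F_c$, with $F_c\cong\HH_c(\cA)/V\HH_c(\cA)$. The weights of this quotient are read off from the generators above.
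\end{proof}

\subsection{}
The complex $\cA$ is not a complex of $R$-modules. The next result gives a substitute.

\begin{prop}\label{prop:X}
Fix $a\geq1$ and put $f=f(a)$. There are bounded complexes $X_h$ in $\cC_{h+1}$, for $0\leq h<a$, with the following properties.
\begin{itemize}
\item[(a)] We have $X_0=R_+$. For $h\geq1$ there is a triangle $M_h\to X_h\to X_{h-1}\to M_h[1]$ in $D^b(\cC_{h+1})$, where $M_h$ is built from complexes $(R\otimes p\nu)[c]$ with $\nu\in\mathbb N^n$, $|\nu|=h$ and $c\geq h\delta$.
\item[(b)] If $\mu\vdash m$ has $n$ parts, there is an $f$-connected map
$$\Ext^*_B(X_{a-1},\mu)\to\HH^*(\Sigma_m,S^\mu).$$
It is also bijective in degree $f$, unless $p=2$ and $\Hom_B(R\otimes2\nu,\mu)\neq0$ for some $\nu\in\mathbb N^n$ with $|\nu|=a$.
\end{itemize}
\end{prop}
\begin{proof}
Replace $\cA$ by its canonical truncation with homology in degrees at most $f$. This does not change $\Ext_B^i$ for $i\leq f$. Let $\cF=\bigoplus_{u\geq0}R_+^{\otimes u}\otimes\cA[-u]$ be the reduced cobar complex, and let $\cA\to X=R\otimes\cF$ be the cobar resolution. By Lemma \ref{lem:F}, $\HH_c(\cF)=F_c$ for $0\leq c\leq f$, and $\cF$ has no other homology. The part $\cF_j$ of polynomial degree $j$ is a finite-dimensional complex, and it is acyclic unless $p\mid j$.

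The differential of $X$ is the sum of $1\otimes d_\cF$ and maps $R\otimes\cF_j\to R\otimes\cF_{j+u}$ with $u\geq1$. The latter apply the component $R\to R\otimes\Sym^uV$ of the comultiplication. This component is $R_r$-linear when $u<p^r$, because $x_i^{p^r}$ is primitive.

Let $X_h$ be the part of $X/(R\otimes\cF_{>ph})$ of positive polynomial degree. As $ph<p^{h+1}$, it is a complex in $\cC_{h+1}$. The kernel of $X_h\to X_{h-1}$ is quasi-isomorphic to $M_h=R\otimes\cF_{ph}$, which gives (a).

Since $f\leq a\delta$, with equality only for $p=2$, the complex $\cF_{>p(a-1)}$ is acyclic for odd $p$. For $p=2$ its homology lies in degree $f$, and has weights $2\nu$ with $|\nu|=a$. This gives (b).
\end{proof}

For $1\leq t\leq n$ and a weight $\kappa$, define the \emph{cell}
$$[t,\kappa]=\Sym(V_t)\otimes\kappa\in\cC_0.$$
The ideals $(x_t,\dots,x_n)$ filter $K$ with sections $[t,\ep_t]$, $2\leq t\leq n$. An \emph{initial cell of height $h$} is one of the following, where $\nu\in\mathbb N^n$ and $|\nu|=h$:
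$$[t,\ep_t+p\nu]\ \text{ with }t\geq2,\qquad [1,p\nu]\ \text{ if }h\geq1,\qquad[1,\ep_1]\ \text{ if }h=0.$$
Put $M_0=R_+$. Then each $M_h$ is built from initial cells of height $h$, shifted by at least $h\delta$.

\section{Cells and the first Frobenius kernel}\label{sec:frob}
\subsection{}
A \emph{step} from $[t,\kappa]$ to $[s,\kappa']$, where $1\leq s\leq t$, consists of the following data:
\begin{itemize}
\item for each $u\neq s$, a set $J_u\subseteq\{1,\dots,u-1\}$ and an integer $b_u$, where $0\leq b_u<|J_u|$ if $s<u\leq t$, and $b_u=|J_u|$ otherwise;
\item a set $\Theta\subseteq\{1,\dots,s-1\}$, a finite list $\Pi$ of roots, and an integer $0\leq d<p$.
\end{itemize}
We require that there is an integral weight $\tilde\kappa$ with
\begin{equation}\label{eq:step}
\begin{aligned}
p\tilde\kappa&=\kappa+(p-1)\ep_{[s-1]}+d\ep_s+\sum_{u\neq s}(b_u\ep_u-\ep_{J_u}),\\
\kappa'&=\tilde\kappa-\ep_\Theta+\sum_{\alpha\in\Pi}\alpha.
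\end{aligned}
\end{equation}
The \emph{cost} of the step is $\sum_u|J_u|-(t-s)+|\Theta|+2|\Pi|$. Emptying $\Theta$ and $\Pi$ gives a step to $[s,\tilde\kappa]$. A \emph{path} is a sequence of consecutive steps, and its cost is the sum of their costs.

\begin{prop}\label{prop:step}
Let $1\leq r\leq\infty$, let $Z$ be a bounded complex in $\cC_{r-1}$, and let $M$ be a cell with $\Ext_r^i(M,Z^{(1)})\neq0$. Then there is a step of some cost $g$ from $M$ to a cell $M'$ with $\Ext^{i-g}_{r-1}(M',Z)\neq0$.
\end{prop}
\begin{proof}
Let $N_u$ be the first Frobenius kernel of the group generated by the root subgroups with head greater than $u$. It is normal in $B$ and acts trivially on $V_u$. We have $N_n=1$ and $N_1=U_1$. We apply \eqref{eq:LHS} to $N=N_{u-1}/N_u$ for $u=n,\dots,2$ in turn, each time passing to one section of a filtration of the derived coinvariants.

The Lie algebra $\mathfrak r$ of $N$ is abelian, with basis $e_i=x_u\partial/\partial x_i$ for $i<u$, and $\Dist(N)=k[e_1,\dots,e_{u-1}]/(e_i^p)$. For a $B/N_u$-module $M$, the Koszul complex $C(M)=\Lambda\mathfrak r\otimes M$ is a dg module over $A=C(\Dist(N))$, and
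$$\mathbb LM_N=k\otimes_A^{\mathbb L}C(M).$$

This derived tensor product can be formed among $B/N_{u-1}$-equivariant $R_1$-modules. To see this, consider bounded below $B/N_u$-equivariant dg $A\otimes R_1$-modules $C$ on which the two actions of $\Dist(N)$ agree. Let $St$ be the Steinberg module of $GL_u$, tensored with a character so that it maps onto $k$. It is projective over $N$, and $C$ is a quotient of $\Lambda\mathfrak r\otimes St\otimes C$. Iteration gives a functorial $A$-flat resolution of $C$, and $N$ acts trivially once we apply $k\otimes_A-$ to it.

The algebra $A$ is $T$-equivariantly quasi-isomorphic to an exterior algebra on classes of degree $1$ and weights $p(\ep_u-\ep_i)$. So $\operatorname{Tor}^A(k,k)$ is concentrated in even degrees $2l$, with weights $p$ times a sum of $l$ roots. Suppose $C(M)$ is built from complexes $M'[j]$ on which $A$ acts through $k$. Then $\mathbb LM_N$ is filtered by these complexes, tensored with such weights and shifted by $2l$. Only finitely many $l$ matter in a given degree of $\Ext$. This accounts for $\Pi$, and it remains to decompose $C(M)$.

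If $N$ acts trivially on $M$, then $C(M)$ has zero differential. Its sections are $M\otimes(|J|\ep_u-\ep_J)[|J|]$ for $J\subseteq\{1,\dots,u-1\}$.

Next suppose that $M=\Sym(V_u)$, up to a character. Let $C'\subset C(M[x_u^{-1}])$ be the span of the weight vectors whose $u$th coordinate is nonnegative. It is an equivariant dg submodule containing $C(M)$, so $C(M)$ is built from $C'$ and $(C'/C(M))[-1]$. As a complex,
$$C'=k[x_u]\otimes\bigotimes_{i<u}\Bigl(x_u^{-1}e_i\otimes k[x_i]\xrightarrow{\ \partial/\partial x_i\ }k[x_i]\Bigr).$$
Put $R'_u=k[x_1^p,\dots,x_{u-1}^p,x_u]\subset\Sym(V_u)$. Then $\HH_j(C')$ is free over $R'_u$ on generators of weights $(p-1)\ep_{[u-1]}-p\ep_\Theta$ with $|\Theta|=j$. These generators all have the same degree, so they span a $B$-submodule. Thus $C'$ is built from the complexes
\begin{equation}\label{eq:generic}
R'_u\otimes\bigl((p-1)\ep_{[u-1]}-p\ep_\Theta\bigr)[|\Theta|].
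\end{equation}
The quotient $C'/C(M)$ is filtered by the order $l$ of the pole in $x_u$, with sections $\Lambda^j\mathfrak r\otimes x_u^{-l}\Sym(V_{u-1})[j]$ for $1\leq l\leq j$. So $(C'/C(M))[-1]$ is built from the complexes
\begin{equation}\label{eq:drop}
\Sym(V_{u-1})\otimes(b\ep_u-\ep_J)[|J|-1],\qquad 0\leq b<|J|.
\end{equation}

Now start from $[t,\kappa]$. For $u>t$ the action is trivial. From $u=t$ downwards we meet \eqref{eq:drop}, until either we meet \eqref{eq:generic} at some $u=s$ or we reach $s=1$. The action is trivial for the remaining $u$, because $U_1$ acts trivially on $R'_s$. We end with a module $R'_s\otimes\eta$. Its $T_1$-fixed part is zero or $[s,(\eta+d\ep_s)/p]^{(1)}$ with $0\leq d<p$. Untwisting gives \eqref{eq:step}, and the total shift is the cost.
\end{proof}

\subsection{}
Call $[t,\kappa]$ \emph{admissible} if $\kappa\neq0$ and its last nonzero entry $\kappa_z$ is positive, with $z\geq t$. Call it \emph{settled} if also $\kappa_1+\dots+\kappa_j\leq j$ for all $j\leq t$. The \emph{stable} cells are
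$$\omega_t=[t,\ep_{[t]}],\qquad1\leq t\leq n.$$
All other settled cells are \emph{unstable}. Initial cells are admissible, and $[t,\ep_t]$ is unstable for $t\geq2$.

\begin{lem}\label{lem:settle}\ 
\begin{itemize}
\item[(a)] A step from an admissible cell leads to an admissible cell, and does not decrease $z$.
\item[(b)] A step from a settled cell leads to a settled cell. A path of length $r>h$ from an initial cell of height $h$ ends at a settled cell.
\item[(c)] If a step leads from a settled cell to a stable cell, then the two cells are equal and the cost is zero.
\end{itemize}
\end{lem}
\begin{proof}
(a) Let $z'$ be the largest of $z$, the indices $u$ with $J_u\neq\emptyset$, and the heads of the roots in $\Pi$. In \eqref{eq:step} nothing is subtracted in position $z'$ or later. So $\kappa'_{z'}>0$, and all later entries vanish.

(b) For $j\leq s$, equation \eqref{eq:step} gives
\begin{equation}\label{eq:prefix}
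p\sum_{l\leq j}(\kappa'_l-1)\leq\sum_{l\leq j}(\kappa_l-1).
\end{equation}
For an initial cell the right side is at most $ph<p^r$.

(c) By (a), $z'=z=s=t$. So any element of $\Theta$, of $\Pi$ or of a set $J_u$ would make \eqref{eq:prefix} strict for some $j<t$. The left side of \eqref{eq:prefix} is zero and the right side is nonpositive. Hence there are no such elements, and $\kappa=\ep_{[t]}$.
\end{proof}

\section{Vanishing ranges}\label{sec:count}
\subsection{}
For $v\in\mathbb Z^n$, let $v^+$ be the sum of the positive entries and $-v^-$ the sum of the negative entries. Put $\|v\|=\max_j|v_j|$ and $\sigma(v)=\max(v^+,v^--1)$, and define
$$\phi(v)=\begin{cases}\sigma(v)+\|v\|&\text{if $p$ is odd,}\\ \sigma(v)+\min(\|v\|,1)&\text{if }p=2.\end{cases}$$
Then $\phi(0)=0$, and $\phi(v)\geq v^++1$ for $v\neq0$. Raising one entry by at most $1$, and lowering another by at most $1$, raises $\phi$ by at most $2$.

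\begin{lem}\label{lem:count}
Fix an index $s$ and a set of $c$ distinct arrows. Each leads from an index $i$ either to an index $j\notin\{i,s\}$ or to a symbol $\infty$. Let $\inn_j$ and $\out_j$ count the arrows entering and leaving $j$. Suppose $v,\tilde v\in\mathbb Z^n$ satisfy $\tilde v\neq0$ and
\begin{itemize}
\item[(A)] $p\tilde v_j\leq v_j+\inn_j-\out_j$ whenever $j\neq s$ or $\tilde v_j>0$;
\item[(B)] $p\tilde v_j\geq v_j-\out_j$ whenever $\tilde v_j<0$.
\end{itemize}
If all entries of $v$ are $0$ or $-1$, then
\begin{equation}\label{eq:first}
c\geq\phi(\tilde v)+p-2.
\end{equation}
For arbitrary $v$, suppose in addition that
\begin{itemize}
\item[(C)] if $\tilde v$ has no positive entry, then $\tilde v_s=0$ and {\rm(A)} is an equality for all $j\neq s$.
\end{itemize}
Then
\begin{equation}\label{eq:later}
c+\phi(v)\geq\phi(\tilde v)+\delta.
\end{equation}
\end{lem}
\begin{proof}
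Put $L=\max(\tilde v^+,\tilde v^-)\geq1$. Summing (A) and (B) gives $p\tilde v^+\leq v^++c$ and $p\tilde v^-\leq v^-+c$. Considering separately $\tilde v^+\geq\tilde v^-$ and $\tilde v^+<\tilde v^-$, we deduce
\begin{equation}\label{eq:sigma}
c+\sigma(v)\geq\sigma(\tilde v)+(p-1)L.
\end{equation}

Suppose $v\in\{0,-1\}^n$. If $\tilde v^+\geq\tilde v^-$, then $c\geq pL\geq2L+p-2$ and $\phi(\tilde v)\leq2L$. Otherwise (B) gives $c\geq(p-1)L$. In that case $\phi(\tilde v)\leq2L-1$ for odd $p$, and $\phi(\tilde v)=L$ for $p=2$. This proves \eqref{eq:first}.

For \eqref{eq:later}, put $\Gamma=c+\sigma(v)+\|v\|$. We show for all $p$ that
\begin{equation}\label{eq:Gamma}
\Gamma\geq\sigma(\tilde v)+\|\tilde v\|+\delta.
\end{equation}
This suffices unless $p=2$ and $v\neq0$, and then \eqref{eq:sigma} suffices.

If $\|\tilde v\|<L$, then $L\geq2$ and $(p-1)L\geq L-1+\delta$, so \eqref{eq:sigma} gives \eqref{eq:Gamma}. Assume therefore that $\|\tilde v\|=L$. The right side of \eqref{eq:Gamma} is at most $2L+\delta$. There are three cases.

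\emph{The vector $\tilde v$ has entries of both signs.} Choose $\tilde v_j>0>\tilde v_i$ with $\tilde v_j-\tilde v_i\geq L+1$. At most one arrow leads from $i$ to $j$, so
$$p(L+1)\leq v_j-v_i+\inn_j+\out_i\leq v^++\|v\|+c+1.$$
Hence $\Gamma\geq pL+p-1\geq2L+\delta$.

\emph{We have $\tilde v=L\ep_j$.} If $j=s$, then $v_s\geq pL$ and $\Gamma\geq2pL$. If $j\neq s$, sum (A) over all indices other than $s$ to get $pL\leq v^++\out_s$. Also $pL\leq\|v\|+\inn_j$, and $\out_s+\inn_j\leq c+1$. In both cases $\Gamma\geq2pL-1\geq2L+\delta$.

\emph{We have $\tilde v=-L\ep_i$.} By (C), $i\neq s$. Summing the equalities (A) gives $pL\leq v^-+\inn_\infty$. Also $pL\leq\|v\|+\out_i$, and $\inn_\infty+\out_i\leq c+1$. Hence $\Gamma\geq2pL-2\geq2L-1+\delta$. This is enough, because $\sigma(\tilde v)=L-1$.
\end{proof}

\subsection{}
The \emph{deviation} of a cell $[t,\kappa]$ is the vector $v$ given by
$$v_j=\begin{cases}\kappa_j-1&\text{if $j<t$, or if $j=t$ and }\kappa_t\geq1,\\ \kappa_j&\text{otherwise.}\end{cases}$$
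An admissible cell has deviation zero exactly when it is stable.

Consider a path $[t_0,\kappa^0],\dots,[t_l,\kappa^l]$. Let $\tilde\kappa^e$, $\Theta_e$ and $\Pi_e$ be the data of its $e$th step. Call $e\in\{1,\dots,l\}$ a \emph{rest} if $[t_e,\tilde\kappa^e]$ is stable. For the remainder of this section, let $n\geq2$ and let $\lambda$ be a weight with $\lambda_j\geq1$ for all $j\geq2$.

\begin{prop}\label{prop:path}
Suppose a path of length $l\geq1$ and cost $g$ leads from an initial cell $[t_0,\kappa^0]$ of height $h$ to a cell $M$ that is not stable. Suppose also that $\Ext_B^{i-g}(M,\lambda)\neq0$.
\begin{itemize}
\item[(a)] If $e$ is the last rest, then $i\geq(l-e)\delta+\min(n,p)$.
\item[(b)] If there is no rest, then $i\geq(l-h-1)\delta+p-1$. If moreover $t_0=1$ and $h\geq1$, then $i\geq(l-h)\delta$.
\end{itemize}
\end{prop}
\begin{proof}
Put $\Theta_0=\emptyset$ and $\hat\kappa^e=\kappa^e+\ep_{\Theta_e}$. Let $v^e$ and $\tilde v^e$ be the deviations of $[t_e,\hat\kappa^e]$ and $[t_e,\tilde\kappa^e]$. For $e\geq1$ we have
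\begin{equation}\label{eq:poly}
\phi(v^e)\leq\phi(\tilde v^e)+2|\Pi_e|.
\end{equation}
To the step from $e$ to $e+1$ attach arrows $j\to u$ for $j\in J_u$, and arrows $j\to\infty$ for $j\in\Theta_e$. Let $c_e$ be their number. Then
$$g=\sum_{e=0}^{l-1}c_e+2\sum_{e=1}^l|\Pi_e|+|\Theta_l|-(t_0-t_l).$$

We check the hypotheses of Lemma \ref{lem:count} for $v=v^e$, $\tilde v=\tilde v^{e+1}$ and $s=t_{e+1}$. Write $t=t_e$. For $j<s$ and for $j>t$, equation \eqref{eq:step} gives equality in (A), and hence (B). For $s\leq j\leq t$ we have $\hat\kappa^e_j-1\leq v_j\leq\hat\kappa^e_j$. Then (A) and (B) follow from $0\leq b_j\leq\inn_j-1$ if $j>s$, and from $0\leq d\leq p-1$ if $j=s$. If $\tilde v$ has no positive entry, Lemma \ref{lem:settle}(a) forces $s=t$ and $\tilde\kappa_s^{e+1}=1$. This gives (C).

At the end of the path, every $j>t_l$ with $\kappa^l_j\leq0$ must be the head of one of the roots in Lemma \ref{lem:wt}. So $i-g\geq n-t_l-(v^l)^+$. Since $M$ is not stable, $\phi(v^l)+|\Theta_l|\geq(v^l)^++1$.

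Now let $e\geq1$, and suppose there is no rest after $e$. Adding \eqref{eq:later} and \eqref{eq:poly} from $e$ onwards to the last two inequalities gives
\begin{equation}\label{eq:total}
i\geq c_0+(l-e)\delta+n+1-t_0-\phi(\tilde v^e).
\end{equation}

It remains to examine the first step. Subtracting $p\nu$ from $\kappa^0$ turns it into a step from $[t_0,\ep_{t_0}]$ or $[1,0]$. These cells have deviations in $\{0,-1\}^n$. Let $w$ be the deviation of $[t_1,\tilde\kappa^1-\nu]$. The verification of (A) and (B) did not use admissibility, so \eqref{eq:first} gives $c_0\geq\phi(w)+p-2$ if $w\neq0$. If $t_0\geq2$, then $w\neq0$ by Lemma \ref{lem:settle}(c), and so $c_0\geq p-1$. Part (a) now follows from \eqref{eq:total}, as $\phi(\tilde v^e)=0$ at a rest.

For (b), take $e=1$ in \eqref{eq:total}. Adding $\nu$ raises each of $\sigma$ and $\|\cdot\|$ by at most $h$. If $t_0=1$ and $h\geq1$, we use $c_0\geq\phi(w)$ and $\phi(\tilde v^1)\leq\phi(w)+2+(h-1)\delta$. This gives $i\geq(l-h)\delta+n-2$, which implies both claims because $\delta\geq p-1$. In the remaining cases $w\neq0$, so $\phi(\tilde v^1)\leq\phi(w)+h\delta$. Then $i\geq(l-h-1)\delta+p-1$.
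\end{proof}

\begin{cor}\label{cor:van}
Let $a\geq1$.
\begin{itemize}
\item[(a)] $\Ext_B^i(K,p^a\lambda)=0$ for $i<f(a)$.
\item[(b)] If $\nu\in\mathbb N^n\setminus\mathbb N\ep_1$, then $\Ext^i_B([1,p\nu],p^a\lambda)=0$ for $i<(a-|\nu|)\delta$.
\end{itemize}
\end{cor}
\begin{proof}
Apply Proposition \ref{prop:step} $a$ times with $r=\infty$. By Lemma \ref{lem:settle}, a path from $[t,\ep_t]$ with $t\geq2$, or from $[1,p\nu]$, has no rest and does not end at a stable cell. Now use Proposition \ref{prop:path}(b).
\end{proof}

\section{Stabilization of Specht module cohomology}\label{sec:generic}
\subsection{Stable cells}
Put $Q_1=\omega_1$ and $Q_t=[t,\ep_{[t-1]}]$ for $2\leq t\leq n$. Multiplication by $x_t$ gives exact sequences
$$0\to\omega_t\to Q_t\to\omega_{t-1}\to0\qquad(t\geq2).$$
So the $Q_t$ and the $\omega_t$ generate the same triangulated category.

These modules and their twists have monomial bases with distinct weights. The \emph{monomial map} between two of them sends each basis vector to the basis vector of the same weight, or to zero if there is none. For example $Q_t\to\omega_{t-1}\to Q_{t-1}$ is the monomial map.

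The \emph{Cartier map} is the monomial map $\chi\colon Q_t\to Q_t^{(1)}$. It is a morphism in $\cC_1$. Indeed it is the map $\Sym(V_t)\to\HH_0(C')$ from the proof of Proposition \ref{prop:step}, tensored with a character and projected to the $T_1$-fixed part. The Cartier maps commute with the maps $Q_t\to Q_{t-1}$.

\begin{lem}\label{lem:ext}
Let $M$ be a settled cell. Then $\Ext_0^*(M,Q_u)=0$ unless $M=\omega_u$, in which case it is $k$, concentrated in degree zero.
\end{lem}
\begin{proof}
Write $M=[t,\kappa]$ and $Q_u=[u,\rho]$, and use \eqref{eq:ss}. By the Koszul resolution, $\Ext_R^*(M,Q_u)$ has a basis of weights
$$\gamma=\mu+\rho-\kappa-\ep_I-\ep_J.$$
Here $I=\{j:t<j\leq u\}$, the vector $\mu\in\mathbb N^n$ is supported in positions at most $\min(t,u)$, and $J$ is a set of indices greater than $\max(t,u)$. The degree is $|I|+|J|$. By Lemma \ref{lem:wt}, only those $\gamma$ that are sums of roots can contribute.

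We have $\gamma_j\leq-\kappa_j$ for $j>t$. The last nonzero entry of $\gamma$ is positive and $M$ is admissible. So $\gamma_j=\kappa_j=0$ for all $j>t$, and $\gamma_t\geq0$. The first condition forces $J=\emptyset$ and $u\leq t$. The second forces $u\geq t$, because $\kappa_t\geq1$.

For $j<t$ the partial sum $\sum_{l\leq j}(\mu_l+1-\kappa_l)$ is nonpositive. As $M$ is settled, this gives $\mu_j=0$ and $\kappa_j=1$. Hence $M=\omega_u$ and $\gamma=0$.
\end{proof}

Let $\cE_r$ be the full triangulated subcategory of $D^b(\cC_r)$ generated by two families. The first consists of the $\omega_t^{(e)}$ with $e\leq r$. The second consists of the cells from which every path of length $r$ ends at a settled cell. Thus $\cE_r$ contains all settled cells and all initial cells of height less than $r$, and restriction takes $\cE_r$ into $\cE_{r+1}$.

A map in $\cE_r$ is an \emph{$r$-equivalence} if it induces isomorphisms on $\Ext_r^*(-,Q_u^{(r)})$ for all $u$.

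\begin{lem}\label{lem:equiv}\ 
\begin{itemize}
\item[(a)] Twisting gives an isomorphism $\Ext_0^*(Q_t,Q_u)\cong\Ext_r^*(Q_t^{(r)},Q_u^{(r)})$.
\item[(b)] For $e\leq r$, the space $\Ext^*_r(Q_t^{(e)},Q_u^{(r)})$ is spanned by the monomial map if $u\in\{t,t-1\}$, and is zero otherwise.
\item[(c)] Every $r$-equivalence is an $(r+1)$-equivalence. So is $\chi\colon Q_t^{(r)}\to Q_t^{(r+1)}$.
\end{itemize}
\end{lem}
\begin{proof}
For $j>0$, the weights $\gamma$ of $\HH_j(B_e,k)^{(-e)}$ are nonzero sums of roots. The corresponding cells $[t,\ep_{[t]}+\gamma]$ are unstable. So (a) follows from \eqref{eq:LHS} for $N=B_r$ and Lemma \ref{lem:ext}.

The same observation, together with Proposition \ref{prop:step}, gives the following principle. If $\Ext_0^*(M',Z)=0$ for all settled cells $M'$, then $\Ext_r^*(M,Z^{(r)})=0$ for all $M\in\cE_r$.

We apply it to the cone $Z$ of the map $Q_u\to\Hom_{R_1}(R,Q_u^{(1)})$ adjoint to $\chi$. We must check that $\Ext_0^*(M',Q_u)\to\Ext_1^*(M',Q_u^{(1)})$ is bijective for settled $M'$. By Proposition \ref{prop:step} and Lemmas \ref{lem:settle} and \ref{lem:ext}, both sides vanish unless $M'=\omega_u$ and the degree is zero. In that case the map is nonzero. Its target is one-dimensional, because the $T_1$-fixed part of $\omega_u$ is a cyclic $R_1$-module generated by a weight vector.

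We conclude that composition with $\chi$ is an isomorphism
$$\Ext_r^*(M,Q_u^{(r)})\cong\Ext_{r+1}^*(M,Q_u^{(r+1)})\qquad(M\in\cE_r).$$
This gives the first claim of (c). With (a) and Lemma \ref{lem:ext} it gives (b), and (b) gives the second claim of (c).
\end{proof}

By (b), the $Q_t^{(r)}$ form a strong exceptional collection, in a category with finite-dimensional total $\Ext$ groups. Successive mutation \cite[\S3]{Bon} therefore gives, for each $M\in\cE_r$, an $r$-equivalence
$$\ell\colon M\to L^{(r)},$$
where $L$ is a bounded complex of finite sums of the $Q_t$. For a weight $\mu$, twisting and pulling back along $\ell$ defines
$$\ell^\sharp\colon\Ext_B^*(L,\mu)\to\Ext_B^*(M,p^r\mu).$$

\subsection{Comparison with stable cells}
\begin{prop}\label{prop:compare}
Let $n\geq2$, and let $\lambda$ be a weight with $\lambda_j\geq1$ for $j\geq2$. Let $M$ be built from initial cells of height $h$, shifted by at least $h\delta$. Let $r>h$ and $b\geq0$, and let $\ell\colon M\to L^{(r)}$ be an $r$-equivalence as above. Then for $\mu=p^b\lambda$ the map $\ell^\sharp$ is $N$-connected, where
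$$N=\min\{(b+h)\delta+\min(n,p),\ (b+r-1)\delta+p-1\}.$$
\end{prop}
\begin{proof}
Let $I\in\cC_0$ be the graded dual of $R$, tensored with $\mu$. It is coinduced, so $\Ext_0^*(-,I)=\Ext_B^*(-,\mu)$ and $\Ext^*_r(-,I^{(r)})=\Ext_B^*(-,p^r\mu)$. Mutation in the other direction gives a triangle $I'\to I\to Z\to I'[1]$. Here $I'$ is a bounded complex of finite sums of the $Q_t$, and $\Ext_0^*(Q_t,Z)=0$ for all $t$. Using Lemma \ref{lem:equiv}(a), we get
$$\Ext^*_B(L,\mu)\cong\Ext^*_0(L,I')\cong\Ext^*_r(L^{(r)},I'^{(r)})\cong\Ext_r^*(M,I'^{(r)}).$$
Under these isomorphisms $\ell^\sharp$ is induced by $I'\to I$. So it suffices to show that $\Ext^i_r(M',Z^{(r)})=0$ for $i<N-h\delta$ and every initial cell $M'$ of height $h$.

Suppose this group is nonzero. Proposition \ref{prop:step} gives a path of length $r$ and some cost $g$, from $M'$ to a cell $M''$ with $\Ext_0^{i-g}(M'',Z)\neq0$. The cell $M''$ is settled by Lemma \ref{lem:settle}(b). It is not stable, by the choice of $Z$. Lemma \ref{lem:ext} then gives
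$$\Ext_0^{i-g}(M'',Z)\cong\Ext_B^{i-g}(M'',p^b\lambda).$$
Applying Proposition \ref{prop:step} $b$ more times, with $r=\infty$, extends the path to one satisfying the hypotheses of Proposition \ref{prop:path}. It has length $r+b$, and by Lemma \ref{lem:settle}(c) it has no rest after $r$. Hence $i\geq N-h\delta$.
\end{proof}

\subsection{Partitions with at most $p$ parts}
Here there is a longer stable range, and a formula.

\begin{lem}\label{lem:acyclic}
If $n\leq p$, then $\Ext_B^*(K,p\mu)=0$ for every weight $\mu$.
\end{lem}
\begin{proof}
Let $W=\langle x_2,\dots,x_n\rangle$. Let $N$ be the Frobenius kernel of the group generated by the root subgroups with tail $1$, and let $T'$ be the torus of matrices $\operatorname{diag}(t_1,t_2,\dots,t_2)$. The subgroup $T'_1N$ is normal in $B$ and acts trivially on $p\mu$.

The $T'_1$-fixed part of the Koszul complex $\Lambda(\operatorname{Lie}N)\otimes K$ is a direct sum of complexes indexed by $l\geq0$ and $l'\geq1$. Their terms are
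$$\Lambda^jW\otimes x_1^{pl+j}\Sym^{pl'-j}W,\qquad0\leq j\leq n-1<p.$$
The differential in degree $j$ is $j$ times the usual Koszul differential, so these complexes are exact. As in the proof of Proposition \ref{prop:step}, passing from Koszul homology to $N$-homology only adds weights divisible by $p$. Hence $\HH_*(T'_1N,K)=0$, and \eqref{eq:LHS} applies.
\end{proof}

\begin{thm}\label{thm:few}
Let $\lambda\vdash d$ have $n\leq p$ parts. Let $a\geq1$, $m=p^ad$ and $i<a\delta$. Then
$$\HH^i(\Sigma_m,S^{p^a\lambda})\cong\bigoplus_{j=0}^i\HH^j(\Sigma_m,k)\otimes\HH^{i-j}(B,p^a(\lambda-d\ep_1)),$$
and \eqref{eq:main} holds.
\end{thm}
\begin{proof}
Map $\cA$ onto its quotient with weights in $\mathbb N\ep_1$. The $\Ext$ groups from this quotient to $p^a\lambda$ form the right side of the formula. By Lemma \ref{lem:F}, the homology of the kernel in degree $c$ is filtered by modules $K\otimes p\nu$, and by cells $[1,p\nu]$ with $\nu\notin\mathbb N\ep_1$ and $|\nu|\delta\leq c$. By Lemma \ref{lem:acyclic} and Corollary \ref{cor:van}(b), the kernel contributes nothing in degrees less than $a\delta$. This proves the formula.

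A monomial of degree less than $a\delta$ in the generators of positive degree of $\bigoplus_l\HH_*(\Sigma_l,k)$ involves at most $p(a-1)<m$ letters. So the first tensor factor does not change when $m$ is replaced by $pm$.

The second tensor factor is $\Ext_B^{i-j}(\omega_1,p^a\lambda)$. It does not change when $a$ is replaced by $a+1$. This is clear for $n=1$. For $n\geq2$ it is Proposition \ref{prop:compare} for $\chi\colon\omega_1\to\omega_1^{(1)}$, with $h=0$, $r=1$ and $b=a$.
\end{proof}

\begin{exm}
For $\lambda=(\lambda_1,\lambda_2)$ the group $U$ is the additive group, whose cohomology has the basis \eqref{eq:gens}. The Poincar\'e series of the stable cohomology is therefore that of $\HH^*(\Sigma_\infty,k)$, multiplied by the coefficient of $z^{\lambda_2}$ in
$$\prod_{e\in\mathbb Z}\frac{1+tz^{p^e}}{1-t^2z^{p^e}}.$$
\end{exm}

\subsection{Arbitrary partitions}\label{sub:main}
We can now prove the conjecture.

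\begin{thm}\label{thm:main}
Let $p$ be any prime, $\lambda\vdash d$ and $a\geq1$. Then for all $i<(a-1)(2p-3)+p-1$,
$$\HH^i(\Sigma_{p^ad},S^{p^a\lambda})\cong\HH^i(\Sigma_{p^{a+1}d},S^{p^{a+1}\lambda}).$$
\end{thm}
\begin{proof}
Let $n$ be the number of parts of $\lambda$, and put $q=p^a$ and $f=f(a)$. Since $f\leq a\delta$, Theorem \ref{thm:few} lets us assume $n>p$. Take $X_h$ and $M_h$ from Proposition \ref{prop:X}. Both lie in $\cE_{h+1}$.

Call a bounded complex \emph{standard} if its terms are finite sums of modules $Q_t^{(e)}$, and the entries of its differential are scalar multiples of monomial maps $Q_t^{(e)}\to Q_u^{(e')}$ with $e\leq e'$ and $u\in\{t,t-1\}$. For a standard complex $Y$, the Cartier maps define a chain map $\chi\colon Y\to Y^{(1)}$.

We construct standard complexes $Y_h$, involving only twists $e\leq h+1$, and $(h+1)$-equivalences $\eta_h\colon X_h\to Y_h$. Put $L_0=\omega_1$ and $Y_0=\omega_1^{(1)}$. Let $\eta_0=\ell_0$ be the composite
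$$R_+\to R_+/K=\omega_1\xrightarrow{\ \chi\ }\omega_1^{(1)}.$$
It is a $1$-equivalence by Lemmas \ref{lem:ext} and \ref{lem:equiv}(c), because $K$ is filtered by unstable cells.

For $h\geq1$ put $r=h+1$, and choose an $r$-equivalence $\ell_h\colon M_h\to L_h^{(r)}$. By Lemma \ref{lem:equiv}(c), $\eta_{h-1}$ is an $r$-equivalence. So the composite $X_{h-1}\to M_h[1]\to L_h^{(r)}[1]$ factors through a morphism $Y_{h-1}\to L_h^{(r)}[1]$. By Lemma \ref{lem:equiv}(b), this morphism is represented by a chain map whose entries are multiples of monomial maps. Its cone, shifted by $-1$, is a standard complex $Y_h$. We obtain a morphism of triangles
\begin{equation}\label{eq:tri}
\begin{array}{ccccccc}
M_h&\to&X_h&\to&X_{h-1}&\to&M_h[1]\\
\downarrow{\scriptstyle\ell_h}&&\downarrow{\scriptstyle\eta_h}&&\downarrow{\scriptstyle\eta_{h-1}}&&\downarrow\\
L_h^{(r)}&\to&Y_h&\to&Y_{h-1}&\to&L_h^{(r)}[1],
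\end{array}
\end{equation}
and $\eta_h$ is an $r$-equivalence by the five lemma.

Let $Y$ be a standard complex involving only twists $e\leq a$. The groups $\Ext_B^*(Y,q\lambda)$ are computed by the total Hochschild complex of $B$ with coefficients in $\Hom(Y,q\lambda)$, where we keep only the part of $Y$ of degree $qd$. On each summand $Q_t^{(e)}$, consider the cochains inflated from $B/B_e$. They form a subcomplex, because the differential of $Y$ never lowers $e$. Call its cohomology $\cH^*(Y)$. There are maps
\begin{align*}
\alpha_h&\colon\cH^*(Y_h)\to\Ext^*_B(Y_h,q\lambda)\xrightarrow{\ \eta_h^*\ }\Ext_B^*(X_h,q\lambda),\\
\beta_h&\colon\cH^*(Y_h)\to\Ext^*_B(Y_h,q\lambda)\to\Ext^*_B(Y_h^{(1)},pq\lambda)\xrightarrow{(\chi\eta_h)^*}\Ext_B^*(X_h,pq\lambda).
\end{align*}
The bottom row of \eqref{eq:tri} is a termwise split sequence of standard complexes, so it gives a long exact sequence in $\cH^*$. Both maps are compatible with the long exact sequences.

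On the layer $L_h^{(r)}$ we have $\cH^*(L_h^{(r)})=\Ext_B^*(L_h,p^b\lambda)$, where $b=a-h-1\geq0$. There the two maps are $\ell_h^\sharp$ and $(\chi\ell_h)^\sharp$. Moreover $\chi\ell_h$ is an $(h+2)$-equivalence, by Lemma \ref{lem:equiv}(c). Proposition \ref{prop:compare}, applied with $r=h+1$ and with $r=h+2$, shows that $\ell_h^\sharp$ is $f$-connected and $(\chi\ell_h)^\sharp$ is $(f+1)$-connected. By induction and the five lemma,
\begin{equation}\label{eq:conn}
\alpha_h\text{ is $f$-connected,}\qquad\beta_h\text{ is $(f+1)$-connected.}
\end{equation}
Take $h=a-1$. By Proposition \ref{prop:X}(b), both groups in the theorem are isomorphic to $\cH^i(Y_{a-1})$ for $i<f$.
\end{proof}

\section{Sharpness of the stable range}\label{sec:sharp}
\subsection{}
In this section $n=p+1$, $\lambda=(p^2-1,1^p)$, $q=p^a$ and $f=f(a)$. Let $U'\subset U$ be the subgroup in which the $(2,1)$ entry vanishes. The spectral sequence \eqref{eq:gens} applies to $U'$, with the root $\ep_2-\ep_1$ omitted. Put
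$$\eta=\bigl(1-q,\ (2-p)q-p,\ q+1,\dots,q+1\bigr).$$

\begin{lem}\label{lem:class}
$\HH^{f+p-1}(TU',\eta)\neq0$.
\end{lem}
\begin{proof}
We first show that every monomial of weight $-\eta$ has degree at least $f+p-1$. Write $\eta=q\eta'-w^0$, where
$$\eta'=(-1,2-p,1,\dots,1),\qquad w^0=(-1,p,-1,\dots,-1).$$
For $1\leq e\leq a$, define $\tilde w^e$ and $w^e$ recursively. The vector $p\tilde w^e$ is $w^{e-1}$ plus the roots of the factors $y^{(e-1)}_{ij}$. The vector $w^e$ is $\tilde w^e$ plus the roots of the factors $z^{(e)}_{ij}$. These vectors are integral, because the total weight is $-\eta$.

Let $v^e$ and $\tilde v^e$ be obtained by replacing the second entries by zero. Their first entries are negative. No root of $U'$ has head $2$, so Lemma \ref{lem:count} applies with $s=2$. Use \eqref{eq:first} once and \eqref{eq:later} $a-1$ times, and recall that adding a root raises $\phi$ by at most $2$. It follows that the factors used so far have total degree at least $p-2+(a-1)\delta+\phi(v^a)$.

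The remaining factors account for $\eta'-w^a$. So each $j\geq3$ with $v^a_j\leq0$ is the head of one of them, and there are at least $p-1-(v^a)^+$ of them. Since $\phi(v^a)\geq(v^a)^++1$, the total degree is at least $(a-1)\delta+2p-2=f+p-1$.

Now consider the monomial
$$\prod_{e=0}^{a-1}\Bigl(\prod_{j=3}^ny_{1j}^{(e)}\Bigr)\cdot\Bigl(\prod_{i=2}^{n-1}y_{in}^{(1)}\Bigr)\cdot\prod_{e=2}^{a-1}\Bigl(\prod_{i=3}^{n-1}y_{in}^{(e)}\Bigr)\cdot\Bigl(\prod_{j=3}^{n-1}y_{2j}^{(a)}\Bigr)$$
if $a\geq2$, and the monomial $\bigl(\prod_{j=3}^ny_{1j}^{(0)}\bigr)\bigl(\prod_{j=3}^ny_{2j}^{(1)}\bigr)$ if $a=1$. It has weight $-\eta$ and degree $f+p-1$.

Each bracket survives in the spectral sequence. Indeed its $l\leq p-1$ factors belong to one column or one row of $U'$. The corresponding matrix entries form a $1$-cocycle with values in an $l$-dimensional module, coming from a subquotient of $V$. Take the $l$th cup power of this cocycle, project to the top exterior power, and twist $e$ times. The result is a cocycle with leading term $\pm\, l!$ times the bracket.

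So the whole monomial is a permanent cycle. It is not a boundary, because the first page vanishes in the preceding degree in this weight.
\end{proof}

\begin{prop}\label{prop:nonzero}
The restriction map $\Ext_B^f(R,q\lambda)\to\Ext_B^f(K,q\lambda)$ is nonzero.
\end{prop}
\begin{proof}
Put $W=\langle x_2,\dots,x_n\rangle$ and $W'=\langle x_3,\dots,x_n\rangle$. Let $m_1=(p^2-1)q$ and $m=m_1+pq$. Inside $\Sym^mV$, let $D$ be the span of the monomials with $x_1$-exponent less than $m_1$. It is a $B$-submodule, and $\Ext_B^*(D,q\lambda)=0$ by Lemma \ref{lem:wt}.

Modulo $D$, multiplication by $x_1^{p^2q}$ embeds $p^2q\ep_1\otimes\Sym^{(p-1)q}V$ as a submodule. Multiplication by $x_1^{m_1}$ identifies the quotient with $m_1\ep_1\otimes M$, where $M\subset\Sym^{pq}V$ is the span of the monomials with $x_1$-exponent less than $q$. Both statements follow from $(x_1+w)^{p^e}=x_1^{p^e}+w^{p^e}$ for $w\in W$.

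The ideal $K$ maps onto $m_1\ep_1\otimes M$. The kernel in degree $m$ is filtered by $D$ and a graded piece of $p^2q\ep_1\otimes K$. By Corollary \ref{cor:van}(a), applied to the weight $\lambda-p^2\ep_1$, it has no $\Ext^{f-1}_B$ with $q\lambda$. Hence $\Ext^f_B(m_1\ep_1\otimes M,q\lambda)$ injects into $\Ext_B^f(K,q\lambda)$, by a map that factors through $\Ext_B^f(R,q\lambda)$. It remains to show that $\Ext_B^f(M,\zeta)\neq0$, where $\zeta=(0,q,\dots,q)$.

Let $P\supset P'$ be the stabilizers of $W$ and of the flag $W'\subset W$, so that $P/P'\cong\mathbb P^{p-1}$. The image of $M$ in $\Sym(V_2)$ is
$$E=x_2^{(p-1)q+1}\Sym^{q-1}V_2.$$
Filtering by the exponent of $x_1$ shows that $M=\ind_{P'}^PE$, with no higher derived induction. The canonical bundle of $P/P'$ has weight $\varpi=(0,1-p,1,\dots,1)$. Parabolic subgroups have the same cohomology as $B$ \cite[II.4.7]{Jan}, so Serre duality gives
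$$\Ext_B^f(M,\zeta)\cong\HH^{f+p-1}(B,E^*\otimes(\varpi+\zeta)).$$

The module $E$ is generated by a vector of weight $\varpi+\zeta-\eta$. No binomial coefficient $\binom{q-1}{j}$ with $0\leq j<q$ vanishes modulo $p$. So $E^*\otimes(\varpi+\zeta)$ is the submodule of polynomials of degree less than $q$ in
$$\ind_{TU'}^B\eta=k[U/U']\otimes\eta.$$
Every weight of the quotient has positive first entry, so the quotient has no cohomology. The group above is therefore $\HH^{f+p-1}(TU',\eta)$, which is nonzero by Lemma \ref{lem:class}.
\end{proof}

\subsection{}
We now carry this class over to the symmetric group.

\begin{thm}\label{thm:sharp}
Let $p$ be any prime and $a\geq1$. Let $\lambda=(p^2-1,1^p)\vdash d$ and $f=(a-1)(2p-3)+p-1$. Then
$$\dim\HH^f(\Sigma_{p^ad},S^{p^a\lambda})>\dim\HH^f(\Sigma_{p^{a+1}d},S^{p^{a+1}\lambda}).$$
\end{thm}
\begin{proof}
We use the notation of Section \ref{sub:main}. The right side equals $\dim\cH^f(Y_{a-1})$, by \eqref{eq:conn} and Proposition \ref{prop:X}(b). The exception there for $p=2$ does not arise. Indeed, if $|\nu|=a$, then all entries of $\mu=2^a\lambda-\nu$ are positive. So $\Hom_B(R/K,2\mu)=0$, and $\Hom_B(K,2\mu)=0$ by Corollary \ref{cor:van}(a).

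The left side is at least $\dim\Ext_B^f(X_{a-1},q\lambda)$, and $\alpha_{a-1}$ is injective in degree $f$. So it suffices to show that $\alpha_{a-1}$ is not surjective in degree $f$.

The map $\eta_0$ vanishes on $K$. By Proposition \ref{prop:nonzero}, $\alpha_0$ is therefore not surjective in degree $f$. Each $\ell_h^\sharp$ is surjective in degree $f-1$ and injective in degree $f$. A diagram chase in the long exact sequences of \eqref{eq:tri} then shows that the cokernel of $\alpha_{h-1}$ in degree $f$ injects into that of $\alpha_h$. This completes the proof.
\end{proof}

\begin{exm}
For $p\geq5$ the groups $\HH^2(\Sigma_{p^ad},S^{p^a\lambda})$ are independent of $a\geq1$. For $p=3$ they are independent of $a\geq2$, but $S^{(24,3,3,3)}$ and $S^{(72,9,9,9)}$ have different second cohomology. For $p=2$ the best constant in the conjecture is exactly $c(i)=i+1$ for each $i\geq1$.
\end{exm}

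\section{Open problems}
\subsection{}
Theorems \ref{thm:main} and \ref{thm:sharp} determine, for each $a$, the first degree in which \eqref{eq:main} can fail. For odd $p$ we have not shown that it fails in each later degree.

\begin{prob}
Let $p$ be odd and $f(a)<i<f(a+1)$. Is there always a partition $\lambda$ for which \eqref{eq:main} fails?
\end{prob}

\subsection{}
Theorem \ref{thm:few} describes the stable groups for partitions with at most $p$ parts. In general our description involves the complexes $Y_h$, which we have not computed.

\begin{prob}
Determine the complexes $Y_h$, and so extend the formula of Theorem \ref{thm:few} to all partitions.
\end{prob}

\begin{thebibliography}{99}

\bibitem{Bon} A.~I. Bondal, \emph{Representations of associative algebras and coherent sheaves}, Math. USSR Izv. \textbf{34} (1990), 23--42.

\bibitem{CPSvdK} E.~Cline, B.~Parshall, L.~Scott and W.~van der Kallen, \emph{Rational and generic cohomology}, Invent. Math. \textbf{39} (1977), 143--163.

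\bibitem{CHN} F.~R. Cohen, D.~J. Hemmer and D.~K. Nakano, \emph{On the cohomology of Young modules for the symmetric group}, Adv. Math. \textbf{224} (2010), 1419--1461.

\bibitem{CLM} F.~R. Cohen, T.~J. Lada and J.~P. May, \emph{The homology of iterated loop spaces}, Lecture Notes in Math. 533, Springer, 1976.

\bibitem{Dold} A.~Dold, \emph{Decomposition theorems for $S(n)$-complexes}, Ann. of Math. \textbf{75} (1962), 8--16.

\bibitem{DG} S.~Donkin and H.~Geranios, \emph{First degree cohomology of Specht modules and extensions of symmetric powers}, Adv. Math. \textbf{345} (2019), 618--701.

\bibitem{DEN} S.~R. Doty, K.~Erdmann and D.~K. Nakano, \emph{Extensions of modules over Schur algebras, symmetric groups and Hecke algebras}, Algebr. Represent. Theory \textbf{7} (2004), 67--100.

\bibitem{FP} E.~M. Friedlander and B.~J. Parshall, \emph{On the cohomology of algebraic and related finite groups}, Invent. Math. \textbf{74} (1983), 85--117.

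\bibitem{Hem} D.~J. Hemmer, \emph{Cohomology and generic cohomology of Specht modules for the symmetric group}, J. Algebra \textbf{322} (2009), 1498--1515; arXiv:0803.3764.

\bibitem{Hem2} D.~J. Hemmer, \emph{``Frobenius twists'' in the representation theory of the symmetric group}, arXiv:1204.1045.

\bibitem{James} G.~D. James, \emph{The representation theory of the symmetric groups}, Lecture Notes in Math. 682, Springer, 1978.

\bibitem{Jan} J.~C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem{KN} A.~S. Kleshchev and D.~K. Nakano, \emph{On comparing the cohomology of general linear and symmetric groups}, Pacific J. Math. \textbf{201} (2001), 339--355.

\bibitem{NS} R.~Nagpal and A.~Snowden, \emph{Periodicity in the cohomology of symmetric groups via divided powers}, Proc. London Math. Soc. \textbf{116} (2018), 1244--1268.

\bibitem{Nak} M.~Nakaoka, \emph{Homology of the infinite symmetric group}, Ann. of Math. \textbf{73} (1961), 229--257.

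\end{thebibliography}
\end{document}
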